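# False discovery rate control with multivariate $p$-values: maximum power under an unknown alternative

Claude

*Autonomous unpublished manuscript*

**Abstract:** Chi (2008) controlled the false discovery rate (FDR) with nested regions of $K$-variate $p$-values, and found the regions that maximize power within a restricted class of procedures when the alternative density is known. We drop both the restriction and the knowledge. We construct a procedure that controls the FDR for every number $n$ of nulls and every alternative. Whenever the alternative density has infimum zero, it is asymptotically as powerful as the best procedure that knows the model, and this condition cannot be removed. Over Hölder classes of smoothness $\beta>0$, the minimax loss of power is of exact order $(\log n/n)^{\beta/(2\beta+K)}+n^{-1/(K+1)}$. The second term is the price of controlling the FDR outside the class. Related results are given for the positive FDR (pFDR).

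## 1. Introduction

When each null comes with a vector of $p$-values, a testing procedure has to decide how to rank the vectors and where to stop. Chi [5, Theorem 3.1] showed that any fixed family of nested regions can supply the ranking, with the Benjamini–Hochberg (BH) procedure [3] supplying the stopping rule. If the density $g$ of the $p$-values under false nulls is known and regular, its level sets give asymptotically maximum power among procedures whose fraction of rejections stabilizes [5, Proposition 3.2]. If only an expansion of $g$ at its mode is known, optimality is retained as the level tends to its critical value [5, Proposition 4.2]. How to attain maximum power with less knowledge was left as a problem [5, Section 7.3].

Later work went in two directions. The first concerns the oracle, which knows the model. Sun and Cai [19] solved the problem for the marginal FDR, and Heller and Rosset [9] for the FDR and pFDR at finite $n$. Nie and Wu [17] showed that the limiting oracle power is a concave envelope, which can exceed the power of every fixed threshold at the same level. The data-driven procedures in this direction [10, 17, 19] have asymptotic guarantees under conditions on the model.

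The second direction keeps finite-sample FDR control while learning the regions [1, 13, 14] or the proportion of true nulls [6, 18]. Its power results take thresholding or adaptive BH procedures as the benchmark. Rates for inference on the proportion of true nulls appear in [2, 16].

This paper requires finite-sample FDR control under every alternative and measures power against the unrestricted oracle. We characterize the models at which the loss of power can tend to zero, and show that its minimax order over $\beta$-Hölder densities is

$$\rho_n=r_n+n^{-1/(K+1)},\qquad r_n=(\log n/n)^{\beta/(2\beta+K)}. \tag{1.1}$$

Thus, for $K\ge2$, smoothness beyond $\beta=K/(K-1)$ does not improve the exponent. There is no such ceiling for univariate $p$-values. To our knowledge, neither the attainment of the envelope under finite-sample control nor the rate (1.1) was known, even for $K=1$.

Section 2 describes the oracle. Section 3 constructs the procedure and proves that it controls the FDR. Section 4 gives the results on power, and Section 5 discusses their scope. The longer proofs are in the Appendix.

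## 2. Preliminaries

### 2.1. Notation

Let $\ell$ be Lebesgue measure on $I=[0,1]^K$. Suprema and infima of densities are essential ones. Nulls $H_1,\dots,H_n$ have $p$-values $\xi_1,\dots,\xi_n\in I$. A procedure is any function of the $p$-values and of independent random numbers. With $N$ true nulls, $R$ rejections and $V$ false rejections,

$$\mathrm{FDR}=E\frac{V}{R\vee1},\qquad \mathrm{pFDR}=\frac{\mathrm{FDR}}{P(R>0)},\qquad \mathrm{Pow}=E\frac{R-V}{(n-N)\vee1}.$$

Fix $\alpha\in(0,1)$. A procedure is *valid* if $\mathrm{FDR}\le\alpha$ for every set of true nulls, provided their $p$-values are i.i.d. uniform on $I$ and independent of the other $p$-values. The latter may have any joint distribution.

Power is evaluated under the random effects model $(a,g)$ of [5]. Independently for each $i$, $H_i$ is false with probability $a\in(0,1)$, in which case $\xi_i$ has density $g$. Otherwise $\xi_i$ is uniform. Write

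$$\pi=1-a,\qquad f=\pi+ag,\qquad \bar\pi=\inf f,\qquad \alpha_*=1/\sup f,\qquad x_0=\alpha/\pi .$$

As in [7], $g$ is *pure* if $\inf g=0$, that is, $\pi=\bar\pi$. This is the usual condition for identifying $a$.

It is convenient to work with $T=E(R-V)/n$. Since $R-V\le n-N$,

$$|\mathrm{Pow}-T/a|\le E\,|1-(n-N)/(an)|\le (an)^{-1/2}. \tag{2.1}$$

We use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [15]. For $k$ i.i.d. real variables, the uniform distance $\Delta$ between the empirical and true distribution functions satisfies $P(\Delta>x)\le2e^{-2kx^2}$. In particular, $E\Delta\le1.3/\sqrt k$.

### 2.2. The oracle

Let $F(t)=\max\{\int_Df:\ell(D)\le t\}$, a continuous concave function. For $t\in[0,1]$, put

$$u(t)=F(t)-\pi t,\qquad s(t)=t/F(t),\qquad s(0)=0 .$$

Rejecting the nulls whose $p$-values fall in a maximizing region gives $T=u(t)$ and $\mathrm{FDR}=\pi s(t)P(R>0)$. To allow $t$ to be random, define

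$$\Psi(x)=\sup\Big\{\int u\,d\mu:\ \mu\text{ a distribution on }[0,1],\ \int s\,d\mu\le x\Big\}. \tag{2.2}$$

The function $\Psi$ is concave and nondecreasing, with $\Psi(0)=0$ and $\Psi(x)=a$ for $x\ge1$. For an integrable $\varphi\ge f$, define $F_\varphi,u_\varphi,s_\varphi,\Psi_\varphi$ in the same way, replacing $f$ by $\varphi$ and keeping $\pi$.

**Lemma 2.1.** *For any procedure, let $X_\varphi=(R\vee1)^{-1}\sum_{i\text{ rejected}}1/\varphi(\xi_i)$. Then $\mathrm{FDR}\ge\pi EX_\varphi$, with equality if $\varphi=f$, and*
$$T\le E\Psi_\varphi(X_\varphi)+3/\sqrt n .$$

Let $\mathrm{Pow}_n^*$ be the supremum of the power over all procedures that have $\mathrm{FDR}\le\alpha$ at the one model $(a,g)$. The *regret* of a procedure is $\mathrm{Pow}_n^*-\mathrm{Pow}$. The first assertion below is a finite-sample form of the envelope theorem of Nie and Wu [17].

**Proposition 2.1.** *For every model, $|\mathrm{Pow}_n^*-\Psi(x_0)/a|\le4/(a\sqrt n)$. Moreover, every valid procedure has $T\le\Psi(\alpha/\bar\pi)+3/\sqrt n$.*

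*Proof.* Drawing $t$ from a distribution in (2.2) gives the lower bound on $\mathrm{Pow}_n^*$, by (2.1). Lemma 2.1 and Jensen's inequality give the upper bound. The same distribution of $p$-values also arises with null proportion $\bar\pi$, so a valid procedure has $\bar\pi EX_f\le\alpha$. Apply Lemma 2.1 again. □

## 3. FDR control using estimated nested regions

### 3.1. General description

Given an integrable function $\hat f$ on $I$, let

$$J(x)=\ell\{y:\hat f(y)>\hat f(x),\text{ or }\hat f(y)=\hat f(x)\text{ and }y_1\le x_1\}.$$

Then $J(\xi)$ is uniform on $[0,1]$ if $\xi$ is uniform on $I$. The regions $\{J\le t\}$ are nested, and each maximizes $\int_D\hat f$ subject to $\ell(D)=t$.

Let $\alpha_n=\alpha-4/n^2$. If $\alpha_n\le0$, reject nothing. Otherwise put $\eta=(2/\alpha_n)\sqrt{\log n/n}$ and proceed as follows.

**Description**

1. Split the indices uniformly at random into $A_1$ and $A_2$, with $|A_2|=m=\lfloor n/2\rfloor$. From the $p$-values in $A_k$, compute a function $\hat f_k$ and its map $J_k$. From those in $A_1$, also compute a set $\hat Q$ with $\ell(\hat Q)>0$.
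2. Put $p_i=J_2(\xi_i)$ for $i\in A_1$ and $p_i=J_1(\xi_i)$ for $i\in A_2$. Let $\hat F$ be the empirical distribution function of $p_1,\dots,p_n$.
3. With $Z=\#\{i\in A_2:\xi_i\in\hat Q\}$, put
$$w=\frac{(m+1)\ell(\hat Q)}{1+Z},\qquad \hat x=1\wedge\alpha_nw .$$
4. The possible thresholds are $p_1,\dots,p_n$ and $\varnothing$, which rejects nothing. Let $\hat s(t)=(t+\eta)/\hat F(t)$ and $\hat s(\varnothing)=0$. Using all the data, choose a distribution $\hat\mu$ on the thresholds such that
$$\int\hat s\,d\hat\mu\le\hat x. \tag{3.1}$$
Draw $\tau\sim\hat\mu$ and reject the nulls with $p_i\le\tau$. □

Steps 1 and 2 are a form of cross-fitting (cf. [11]). The quantity $1/w$ is an estimator of Storey's type [18], and $\eta$ comes from a confidence envelope (cf. [7]). No confidence margin is attached to $w$, which matters for the rate.

**Theorem 3.1.** *The procedure is valid for every $n$ and every choice of $\hat f_1,\hat f_2,\hat Q$ and $\hat\mu$.*

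*Proof.* Let $\nu=N/n$, and let $V(t)$ count the true nulls with $p_i\le t$. Given the split and the data in one half, the $p_i$ of the true nulls in the other half are i.i.d. uniform. Apply DKW to each half. Outside an event of probability at most $4/n^2$,

$$V(t)/n\le\nu t+\alpha_n\eta\le(\nu\vee\alpha_n)(t+\eta)\quad\text{for all }t. \tag{3.2}$$

Hence $\mathrm{FDR}\le(\nu\vee\alpha_n)E\hat x+4/n^2$. This is at most $\alpha$ if $\nu\le\alpha_n$, because $\hat x\le1$.

If $\nu>\alpha_n$, it suffices to show that $\nu Ew\le1$. Let $N_2$ be the number of true nulls in $A_2$. Given the split and the data in $A_1$, $Z$ is at least a $\mathrm{Bin}(N_2,\ell(\hat Q))$ variable. The conditional mean of $w$ is therefore at most $(m+1)/(N_2+1)$. Since $N_2$ is hypergeometric and $\binom Nk/(k+1)=\binom{N+1}{k+1}/(N+1)$, Vandermonde's identity gives $Ew\le(n+1)/(N+1)\le1/\nu$. □

### 3.2. Choice of the threshold

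Let $\hat\pi\in[0,1]$ be an estimate of $\pi$. Put $\hat u(t)=\hat F(t)-\hat\pi t$ and $\hat u(\varnothing)=0$. We consider three rules, all valid by Theorem 3.1.

- **Rule 1.** Maximize $\int\hat u\,d\hat\mu$ subject to (3.1). This linear program has a solution supported on at most two points.
- **Rule 2.** Do the same under the extra constraint $\hat\mu(\varnothing)=0$. If this is infeasible, reject nothing.
- **Rule 3.** Take the largest $p_i$ with $\hat s(p_i)\le\hat x$, or $\varnothing$ if there is none.

**Proposition 3.1.** *There is an absolute constant $C$ such that, for every model, Rule 1 has*
$$T\ge E\Psi(\hat x)-2E\big[1\wedge\max_k\|\hat f_k-f\|_1\big]-2E|\hat\pi-\pi|-F(\eta)-C/\sqrt n .$$

### 3.3. Choice of the estimators

Fix an integer $d\ge0$. A dyadic cube of level $j$ has side $2^{-j}$. Define

$$j_-=\lfloor\log\log n\rfloor,\quad j_0=\Big\lfloor\frac{\log_2n}{K+1}\Big\rfloor,\quad j_+=\max\Big\{j:2^{jK}\le\frac n{\log^2n}\Big\},\quad \sigma_j=\kappa\sqrt{\frac{2^{jK}\log n}n}.$$

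The constant $\kappa=\kappa(K,d)\ge1$ is fixed in (A.2). For the finitely many $n$ at which $0\le j_-\le j_0\le j_+$ fails, any estimators may be used.

*The density.* Let $P_j$ be the orthogonal projection onto the functions that are polynomials of degree at most $d$ on each cube of level $j$. From one half of the data, let $\hat f^{(j)}$ estimate $P_jf$ by its empirical coefficients. Let $\hat q(Q)$ be the empirical version of $q(Q)=\ell(Q)^{-1}\int_Qf$, and let $\hat B$ be the largest $\hat q(Q)$ at level $j_+$. Following Lepski's method (see [8]), select the smallest $j\in[j_-,j_+]$ such that

$$\|\hat f^{(j)}-\hat f^{(l)}\|_\infty\le6\hat B^{1/2}\sigma_l\quad\text{for all }j<l\le j_+ .$$

Doing this on $A_k$ gives $\hat f_k$.

*The null proportion.* Using $A_1$, assign a score $S(Q)$ to each cube of level $j\in[0,j_+]$. For $j\ne j_0$, let $S(Q)=\hat q(Q)+3\sigma_j$. For $j=j_0$, let $S(Q)$ be the point of $[\hat q(Q)-3\sigma_j,\hat q(Q)+3\sigma_j]$ nearest to the average of $\hat f_1$ over $Q$. Let $\hat Q$ minimize the score, and let $\hat\pi$ be $S(\hat Q)$ truncated to $[0,1]$.

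From now on, the rules use these estimators. They depend only on $\alpha,n,K$ and $d$.

## 4. Analysis of power

### 4.1. Arbitrary densities

The first result does not require $g$ to be continuous, bounded or monotone.

**Theorem 4.1.** *Let $(a,g)$ be any model.*

*(a) If $g$ is pure, the regret of Rule 1 tends to $0$.*

*(b) If $g$ is not pure and $\alpha<\bar\pi$, the regret of every sequence of valid procedures has a positive lower limit.*

The proof also shows that $\Psi(\alpha/\bar\pi)/a$ is the largest limiting power of valid procedures at any given model. One might hope to attain this smaller benchmark at all models simultaneously. That is impossible.

**Example 4.1.** Let $f=2$ on $\{x_1\le1/5\}$ and $f=3/4$ elsewhere. Let $\alpha\le3/8$ and $x=\alpha/\bar\pi\le1/2$. Any $\pi\le3/4$ is compatible with $f$.

The ratio $u/s=F^2/t-\pi F$ is increasing on $(0,1/5]$ and convex on $[1/5,1]$. Since $s(1/5)=1/2$ and $s(1)=1$,

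$$\Psi(x)=x\max(0.8-0.4\pi,\ 1-\pi).$$

For $\pi=1/4,1/2,3/4$ this equals $0.75x$, $0.6x$, $0.5x$. For a fixed procedure and fixed $f$, $T$ is affine in $\pi$. A procedure attaining the first and third values would thus have $T\to0.625x$ at $\pi=1/2$, contradicting Proposition 2.1. □

### 4.2. The minimax rate

Fix $\beta,L>0$ and $0<a_0<a_1<1-\alpha$. The last inequality excludes models in which the oracle may reject every null. Let $\mathcal F$ be the class of models such that:

- $a\in[a_0,a_1]$ and $g$ is pure;
- the partial derivatives of $g$ of orders $0,\dots,\lceil\beta\rceil-1$ are bounded by $L$;
- those of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$.

Put $b=\beta\wedge1$. In statements about $\mathcal F$, the positive constants $c,C$ depend only on $\alpha,a_0,a_1,\beta,L,K,d$ and may change from line to line.

**Theorem 4.2.** *For all $K\ge1$, $\beta>0$, $L\ge L_0(\alpha,a_0,a_1,\beta,K)$ and all large $n$,*
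$$c\rho_n\le\inf_{\text{valid procedures}}\ \sup_{\mathcal F}\ (\mathrm{Pow}_n^*-\mathrm{Pow})\le C\rho_n .$$
*Rule 1 attains the upper bound for every $L$ and every $\beta\le d+1$. If $K\ge2$, Rule 1 with $d=2$ attains it for every $\beta>0$.*

The term $n^{-1/(K+1)}$ can be understood as follows. For $\beta\ge1$, estimating $\pi$ by counting points in a cube of side $h$ incurs bias of order $h$ and variance of order $1/(nh^K)$. Because the FDR is an expectation, the loss of power is the bias plus the *variance*, provided $\Psi$ has no kink. The two balance at $h=n^{-1/(K+1)}$. The next lemma rules out kinks without any assumption on the level sets of $g$.

**Lemma 4.1.** *For each model in $\mathcal F$ there is $\lambda\in[0,1/\alpha]$ such that*
$$\Psi(x)\ge\Psi(x_0)+\lambda(x-x_0)-C|x-x_0|^{1+b},\qquad x\ge0 .$$

Each part of the lower bound holds in a stronger form.

**Proposition 4.1.** *Let $L\ge L_0$ and let $n$ be large.*

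*(a) If a procedure has $\mathrm{FDR}\le\alpha$ at all models in $\mathcal F$, its maximum regret over $\mathcal F$ is at least $cr_n$.*

*(b) If $K\ge2$, there is one model in $\mathcal F$, not depending on $n$, at which every valid procedure has regret at least $cn^{-1/(K+1)}$.*

Part (b) applies even to a procedure designed with that model in hand. The loss is therefore due to validity, and prior knowledge cannot remove it.

### 4.3. Nonrandom thresholds and pFDR

Chi [5] objects to randomizing between thresholds, because the FDR then says little about the data at hand. Rule 3 avoids this randomization, while Rule 2 addresses the pFDR. For $x>\alpha_*$, define $\Psi^\circ(x)$ as in (2.2), with $\mu$ restricted to $(0,1]$.

**Proposition 4.2.** *Suppose $\alpha_*<\alpha/\bar\pi<1$.*

*(a) For any $g$, Rule 3 has $V/(R\vee1)\le\alpha+o_P(1)$ and $\liminf\mathrm{Pow}\ge u(t^*)/a$, where $s(t^*)=\alpha/\bar\pi$.*

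*(b) If $g$ is pure, Rule 2 has $\limsup\mathrm{pFDR}\le\alpha$ and $\mathrm{Pow}\to\Psi^\circ(x_0)/a$. Every sequence of procedures with $\limsup\mathrm{pFDR}\le\alpha$ at this model has $\limsup\mathrm{Pow}\le\Psi^\circ(x_0)/a$.*

The value $u(t^*)/a$ is the limiting power of the procedure in [5, Proposition 3.2], which knows $g$, when its parameter is raised from $\alpha$ to $\alpha/\bar\pi$. Part (a) covers the $t$ and $F$ alternatives of [5], which are not pure.

Mixing $t\downarrow0$ with $t=1$ gives $\Psi^\circ(x)/a\ge(x-\alpha_*)/(1-\alpha_*)$ for $\alpha_*<x\le1$. By comparison, the power in [5, Proposition 4.1] is of order $(x-\alpha_*)^{K/\varepsilon}$, where $\varepsilon$ is the exponent in the expansion of $g$. When $K>\varepsilon$, the restriction on procedures in [5] therefore changes the order of the optimal power near the critical level.

## 5. Discussion

Theorem 4.2 gives the order of the minimax regret, including the logarithm, but not its constant. The estimators of Section 3.3 were chosen to make the proofs short and may be conservative at moderate $n$. By Theorem 3.1, they can be replaced by any others, including parametric ones, without losing FDR control. Proposition 3.1 then bounds the loss of power.

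The rate is not claimed to be uniform as $a\to0$ or $K\to\infty$. For $K=1$, a single choice of $d$ is shown to adapt only to $\beta\le d+1$.

## Appendix

### A.1. Proofs for Sections 2 and 3

*Proof of Lemma 2.1.* Given the $p$-values and the random numbers, $H_i$ is true with probability $\pi/f(\xi_i)$. This proves the claim on the FDR. It also gives $T\le E(r-\pi\zeta)$, where $r=R/n$ and $\zeta=rX_\varphi$.

Let $\Delta$ be the DKW distance of the sample $\varphi(\xi_1),\dots,\varphi(\xi_n)$. For $y\ge0$, the map $z\mapsto(1-y/z)_+$ is monotone with values in $[0,1]$. Hence

$$r-y\zeta\le\frac1n\sum_{i=1}^n\Big(1-\frac y{\varphi(\xi_i)}\Big)_+\le\int f\,(1-y/\varphi)_++\Delta\le\int(\varphi-y)_++\Delta .$$

By the Neyman–Pearson lemma, $F_\varphi(\zeta)=\inf_{y\ge0}[y\zeta+\int(\varphi-y)_+]$. Thus $r-\Delta\le F_\varphi(\zeta)$. If $r>\Delta$, there is $0<t\le\zeta\wedge1$ with

$$F_\varphi(t)=r-\Delta,\qquad r-\pi\zeta\le u_\varphi(t)+\Delta,\qquad(1-\Delta/r)s_\varphi(t)\le X_\varphi. \tag{A.1}$$

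Putting mass $1-\Delta/r$ at $t$ and the rest at $0$ shows that

$$\Psi_\varphi(X_\varphi)\ge(1-\Delta/r)u_\varphi(t)\ge u_\varphi(t)-\Delta .$$

So $r-\pi\zeta\le\Psi_\varphi(X_\varphi)+2\Delta$. This inequality is trivial when $r\le\Delta$. Take expectations. □

*Proof of Proposition 3.1.* Since $\{J_k\le t\}$ maximizes $\int_D\hat f_k$, its probability under $f$ is at least $F(t)-\|\hat f_k-f\|_1$. Apply DKW to each half, conditionally on the other. There is $\Delta\ge0$ with $E\Delta\le C/\sqrt n$ such that, for all $t\in[0,1]$,

$$\hat F(t)\ge F(t)-e,\qquad V(t)/n\le\pi t+\Delta,\qquad\text{where } e=\Delta+\big(1\wedge\max_k\|\hat f_k-f\|_1\big).$$

In particular, $(R-V)/n\ge\hat u(\tau)-|\hat\pi-\pi|-\Delta$.

Fix the data and take any $\mu$ with $\int s\,d\mu\le\hat x$. Draw $t\sim\mu$ and keep it with probability

$$k(t)=\Big(1-\frac e{F(t)}\Big)_+\frac t{t+\eta},\qquad k(0)=0 .$$

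Otherwise replace it by $\varnothing$. If $k(t)>0$, then $\hat F(t)>0$ and $k(t)\hat s(t)\le s(t)$. Lowering a retained $t$ to the largest $p_i\le t$ does not raise $\hat s$ or lower $\hat u$. The resulting distribution thus satisfies (3.1). Also,

$$k(t)\hat u(t)\ge k(t)u(t)-e-|\hat\pi-\pi|\ge u(t)-2e-|\hat\pi-\pi|-\frac{\eta F(t)}{t+\eta}.$$

The last fraction is at most $F(\eta)$, since $F$ is nondecreasing and concave. Therefore

$$\int\hat u\,d\hat\mu\ge\Psi(\hat x)-2e-|\hat\pi-\pi|-F(\eta),$$

and the result follows. □

### A.2. Upper bounds for Section 4

**Lemma A.2.1.** *(a) For every model, $\|\hat f_k-f\|_1\to0$, $\hat\pi\to\bar\pi$ and $q(\hat Q)\to\bar\pi$ in probability.*

*(b) If $\beta\le d+1$, then for every model in $\mathcal F$, with probability at least $1-C/n$,*
$$\|\hat f_k-f\|_\infty\le Cr_n,\qquad|\hat\pi-\pi|+|q(\hat Q)-\pi|+\big(n\ell(\hat Q)\big)^{-(1+b)/2}\le C\rho_n .$$

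*Proof.* We may assume $n$ is large, so that $\sigma_j\le\kappa/\sqrt{\log n}$ is small for all $j\le j_+$. Let $B\ge1$ be the largest $q(Q)$ at level $j_+$. It also bounds $q$ at the lower levels.

On each cube $Q$ of level $j$, use a rescaled copy of a fixed orthonormal polynomial basis. Each coefficient of $\hat f^{(j)}$, as well as $\hat q(Q)$, is a mean of i.i.d. variables bounded by $C2^{jK}$ and with variance at most $C2^{jK}q(Q)$, where $C=C(K,d)$. There are $O(n)$ such means. By Bernstein's inequality, $\kappa$ can be chosen so that, with probability $1-O(1/n)$,

$$|\hat q(Q)-q(Q)|\le\sigma_j\sqrt{q(Q)\vee1},\qquad\|\hat f^{(j)}-P_jf\|_\infty\le\sigma_j\sqrt B \tag{A.2}$$

for all $j\le j_+$ and all $Q$ of level $j$.

On this event, a cube with $q(Q)>4$ has $S(Q)>3>S(I)$ and is not selected. A cube with $q(Q)\le4$ satisfies

$$\begin{aligned}&\sigma_j\le S(Q)-q(Q)\le5\sigma_j&&\text{if }j\ne j_0,\\ &|S(Q)-q(Q)|\le5\sigma_j\wedge\|\hat f_1-f\|_\infty&&\text{if }j=j_0.\end{aligned} \tag{A.3}$$

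(a) By Lebesgue's differentiation theorem, $\inf_Qq(Q)=\bar\pi$. With (A.3), this proves the claims on $\hat\pi$ and $q(\hat Q)$.

By the Cauchy–Schwarz inequality, $E\|\hat f^{(j)}-P_jf\|_1\le C(2^{jK}/n)^{1/2}$. The sum of these bounds over $j\le j_+$ tends to $0$. The $P_j$ are uniformly bounded on $L^1$ and converge to the identity on continuous functions, so $\sup_{j\ge j_-}\|P_jf-f\|_1\to0$. Thus $\hat f_k$ is consistent in $L^1$, whichever level is selected.

(b) Taylor's formula gives $\|P_jf-f\|_\infty\le C_12^{-j\beta}$. Let $j^*$ be the first level with $C_12^{-j\beta}\le\sigma_j$. Then $j^*\in[j_-,j_+]$ and $\sigma_{j^*}\le Cr_n$. Under (A.2), $B/2\le\hat B\le2B$ and $\|\hat f^{(l)}-f\|_\infty\le2\sqrt B\sigma_l$ for $j^*\le l\le j_+$. So the selected level is at most $j^*$, and

$$\|\hat f_k-f\|_\infty\le11\sqrt B\,\sigma_{j^*}\le Cr_n .$$

A cube of level $j$ containing a minimizer of $f$ has $q(Q)\le\pi+C2^{-jb}$. Take $j=j^*$ if $\beta\le1$, and $j=j_0$ otherwise. By (A.3), $S(\hat Q)\le\pi+C\rho_n$. Also $\pi\le q(\hat Q)\le S(\hat Q)+Cr_n$. This bounds $|\hat\pi-\pi|$ and $|q(\hat Q)-\pi|$.

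If $\hat Q$ has level $j\ne j_0$, then $(n\ell(\hat Q))^{-1/2}\le\sigma_j\le C\rho_n$ by (A.3), which suffices. If it has level $j_0$, then

$$\big(n\ell(\hat Q)\big)^{-(1+b)/2}\le Cn^{-(1+b)/(2K+2)} .$$

For $\beta\ge1$, this is $Cn^{-1/(K+1)}$. For $\beta<1$, it is at most $Cr_n$, because $(1+\beta)(2\beta+K)\ge2\beta(K+1)$. □

We also need two moments of $W=q(\hat Q)w$. Given the split and the data in $A_1$, $Z\sim\mathrm{Bin}(m,p)$ with $p=\int_{\hat Q}f$, and $W=(m+1)p/(1+Z)$. Under this conditional law, $EW=1-(1-p)^{m+1}$ and

$$E\frac1{(Z+1)\cdots(Z+k)}\le\frac1{((m+1)p)^k},\qquad\frac1{(Z+1)^2}\le\frac1{(Z+1)(Z+2)}+\frac3{(Z+1)(Z+2)(Z+3)} .$$

Put $v=1/((m+1)p)\le2/(\pi n\ell(\hat Q))$. It follows that, conditionally,

$$0\le1-EW\le v,\qquad E(W-1)^2\le5v. \tag{A.4}$$

*Proof of Theorem 4.1.* Since $n\ell(\hat Q)\ge\log^2n$, (A.4) and Lemma A.2.1(a) give $w\to1/\bar\pi$ in probability. If $g$ is pure, Proposition 3.1 gives $\liminf T\ge\Psi(x_0)$. Part (a) follows from Proposition 2.1 and (2.1). For general $g$, the same argument with $\hat\pi$ replaced by the constant $\pi$ yields a valid procedure with $T\to\Psi(\alpha/\bar\pi)$.

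For (b), we have $u(t)\le a-(\bar\pi-\pi)(1-t)$ and $t\le s(t)$. So $\Psi(x)<a=\Psi(1)$ for $x<1$. By concavity, $\Psi$ is strictly increasing on $[0,1]$. Hence $\Psi(\alpha/\bar\pi)<\Psi(\alpha/\pi)$, and Proposition 2.1 applies. □

*Proof of Lemma 4.1.* The derivative $F'$ is the decreasing rearrangement of $f$. We first show that it is $b$-Hölder on compact subintervals of $(0,1)$, uniformly over $\mathcal F$.

Let $t<t'$ and suppose $y=F'(t)>y'=F'(t')$. The sets $\{f\ge y\}$ and $\{f\le y'\}$ have measure at least $t$ and $1-t'$. So $G=\{y'<f<y\}$ has measure at most $t'-t$. Since $f$ is $b$-Hölder, any path between the first two sets has length at least $c(y-y')^{1/b}$ inside $G$.

Join two independent uniform points of $I$ by changing one coordinate at a time. Each of the $K$ segments lies on a uniformly distributed line parallel to an axis. The expected length of the path inside $G$ is therefore at most $K\ell(G)$. It follows that

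$$c\,t(1-t')(y-y')^{1/b}\le K(t'-t),$$

which proves the claim.

Let $c_0+\lambda x$ be a supporting line of $\Psi$ at $x_0$. Then $c_0\ge0$ and $0\le\lambda\le1/\alpha$. We have $\Lambda:=u-\lambda s\le c_0$. Call $t$ a contact point if $\Lambda(t)=c_0$.

The supremum defining $\Psi(x_0)$ is attained. Indeed, the points $(s(t),u(t))$ together with $(\alpha_*,0)$ form a compact set, and the added point can be traded for $(0,0)$. An optimal $\mu$ is carried by contact points, and $\int s\,d\mu=x_0$ if $\lambda>0$. If $\lambda=0$, then $t=1$ is a contact point. In either case there are contact points $t_-,t_+$ with $s(t_-)\le x_0\le s(t_+)$. On $[s(t_-),s(t_+)]$, $\Psi$ coincides with the line.

Choose $\gamma>0$ with $x_0\in[2\gamma,1-2\gamma]$ throughout $\mathcal F$. It suffices to treat $|x-x_0|\le\gamma'$ for a small constant $\gamma'\le\gamma$, since the remaining $x$ are covered by $\Psi\ge0$ and a larger $C$.

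Suppose such an $x$ lies outside $[s(t_-),s(t_+)]$. Then some contact point $t_c$ has $s(t_c)$ between $x_0$ and $x$. Consequently,

$$u(t_c)=\Psi(s(t_c))\ge\gamma a_0,\qquad\gamma^2a_0\le t_c=s(t_c)F(t_c)\le1-\gamma .$$

Thus $s'$ and $\Lambda'$ are uniformly $b$-Hölder on a neighborhood of $t_c$ of fixed size. At $t_c$ we have $u'=\lambda s'$, so

$$s'=\frac{u-tu'}{F^2}\ge u-tu'\ge u-\lambda s' .$$

This gives $s'(t_c)\ge\gamma a_0/(1+1/\alpha)$. If $\gamma'$ is small enough, then $x=s(t)$ for some $t$ with $|t-t_c|\le C|x-x_0|$. Since $\Lambda'(t_c)=0$,

$$\Psi(x)\ge u(t)=\Lambda(t)+\lambda x\ge c_0+\lambda x-C|x-x_0|^{1+b}.\qquad\square$$

*Proof of the upper bound in Theorem 4.2.* Let $\beta\le d+1$. Condition on the split and on data in $A_1$ for which the bounds of Lemma A.2.1(b) hold. By concavity and $q(\hat Q)\ge\pi$,

$$\Psi(\hat x)=\Psi\Big(\frac{\alpha_nW}{q(\hat Q)}\Big)\ge\frac{\alpha_n\pi}{\alpha q(\hat Q)}\Psi(x_0W)\ge\Psi(x_0W)-C\rho_n .$$

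By Lemma 4.1 and (A.4), the conditional mean of $\Psi(x_0W)$ is at least $\Psi(x_0)-Cv^{(1+b)/2}\ge\Psi(x_0)-C\rho_n$. The excluded data have probability at most $C/n$, and $F(\eta)\le C\eta\le Cr_n$. Proposition 3.1 now gives $T\ge\Psi(x_0)-C\rho_n$. The bound on the regret follows from Proposition 2.1 and (2.1).

If $K\ge2$ and $\beta>3$, then $\mathcal F$ is contained in a class of smoothness $3$. For both classes $\rho_n\asymp n^{-1/(K+1)}$, so $d=2$ suffices. □

### A.3. Lower bounds for Section 4

Proposition 4.1 implies the lower bound in Theorem 4.2, since $\rho_n\asymp r_n$ when $K=1$. To prove it, fix $a=(a_0+a_1)/2$ and an integer $k\ge\beta\vee3$. For $t_1\in(0,1)$ and $\omega\in[0,1)$, define

$$g_0(x)=\frac{k+1}{t_1}\Big(1-\frac{x_1}{t_1}\Big)_+^k,\qquad\chi(x)=1-\Big(\frac{x_1-t_1}{1-t_1}\Big)_+^kx_2\cdots x_K,\qquad g_\omega=(1-\omega)g_0+\frac{\omega\chi}{\int\chi}.$$

These densities are pure, and $(a,g_\omega)\in\mathcal F$ if $L$ is large. Note that $\chi(x)\ge\max_i(1-x_i)$.

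**Lemma A.3.1.** *One can choose $t_1$ so that the following holds for $\omega=0$ and for all small $\omega>0$. There are $t_0\in(0,t_1)$ and $\lambda,c>0$ with $s(t_0)=x_0$ and $s'(t_0)>0$ such that $\Lambda=u-\lambda s$ is maximized at $t_0$. For all small $\delta\ge0$ and $\varphi=f\vee(\pi+\delta)$, we have $F_\varphi=F$ on a fixed neighborhood of $t_0$, and*
$$u_\varphi(t)-\lambda s_\varphi(t)\le\Lambda(t_0)-c(t-t_0)^2,\qquad0\le t\le1. \tag{A.5}$$
*In particular, $\Psi(x_0)=\Lambda(t_0)+\lambda x_0$.*

*Proof.* First let $\omega=\delta=0$. Then $u(t)=a[1-(1-t/t_1)_+^{k+1}]$ and $s'=(u-tu')/F^2>0$ on $(0,1]$. Let $\bar t\in(0,1)$ solve $t/(\pi t+a)=x_0$.

As $t_1\downarrow\bar t$, the root $t_0$ of $s(t)=x_0$ satisfies $t_0<t_1$ and $t_0\to\bar t$. Put $\lambda=u'(t_0)/s'(t_0)>0$. Then $\lambda\to0$ and $\Lambda(t_0)\to a$. Fix $t_1$ so close to $\bar t$ that $t_0>t_1/2$ and

$$\Lambda(t_0)>a(1-2^{-k-1})\ge\sup_{[0,t_1/2]}\Lambda .$$

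On $[t_1/2,t_1)$,

$$\Big(\log\frac{u'}{s'}\Big)'=\frac{u''}{u'}+\frac{2F'}F+\frac{tu''}{u-tu'}\le-\frac k{t_1-t}+\frac2t<0 .$$

On $[t_1,1]$, $u'=0$. Since $\Lambda'=s'(u'/s'-\lambda)$, the point $t_0$ is the unique maximizer of $\Lambda$, and $\Lambda''(t_0)<0$. This gives (A.5).

Next let $\omega\to0$. The regions $\{x_1\le t\}$ remain optimal for $t\le t_1$. So $u$ and $s$ converge to their versions at $\omega=0$, uniformly on $[0,1]$ and in $C^2$ near $t_0$. Redefine $t_0$ and $\lambda$ by the same equations. They converge as well, and the unique nondegenerate maximum persists.

Finally, fix $\omega$. Since $F'(t_0)>\pi$, for small $\delta$ the function $F_\varphi$ equals $F$ on a fixed neighborhood of $t_0$. Elsewhere $u$ and $s$ change by $O(\delta)$. Hence (A.5) holds with a smaller $c$. □

*Proof of Proposition 4.1(b).* The argument is a constrained risk inequality in the spirit of [4]. Take $g=g_\omega$ with $\omega>0$. Let $\varphi=f\vee(\pi+\delta)$ and $X=X_\varphi\in[0,1/\pi]$.

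Since $|s_\varphi(t)-x_0|\le C|t-t_0|$, (A.5) puts all the points $(s_\varphi(t),u_\varphi(t))$ on or below the parabola

$$x\mapsto\Psi(x_0)+\lambda(x-x_0)-c(x-x_0)^2 .$$

For small $c$, this parabola is concave and increasing on $[0,1/\pi]$, so it bounds $\Psi_\varphi$ there. With $\sigma^2=E(X-x_0)^2$, Lemma 2.1 gives

$$T\le\Psi(x_0)+\lambda(EX-x_0)-c\sigma^2+3/\sqrt n. \tag{A.6}$$

The density $\tilde f=\varphi/\int\varphi$ comes from a model with null proportion $(\pi+\delta)/\int\varphi$. By Lemma 2.1, validity at that model gives $\tilde EX\le\alpha/(\pi+\delta)\le x_0-c\delta$.

Since $f-\pi\ge c\max_i(1-x_i)$, the set $\{\varphi\ne f\}$ has measure $O(\delta^K)$. Hence $\int(\tilde f-f)^2/f\le C\delta^{K+2}$. If $n\delta^{K+2}\le1$, the chi-square divergence between the two laws of the sample is at most $Cn\delta^{K+2}$. By the Cauchy–Schwarz inequality,

$$EX\le\tilde EX+C\sigma\,(n\delta^{K+2})^{1/2}.$$

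Substitute this into (A.6) and maximize over $\sigma$:

$$T\le\Psi(x_0)-c\delta+Cn\delta^{K+2}+3/\sqrt n .$$

Take $\delta$ to be a small multiple of $n^{-1/(K+1)}$. For $K\ge2$, terms of order $n^{-1/2}$ are negligible. Proposition 2.1 and (2.1) finish the proof. □

*Proof of Proposition 4.1(a).* A constraint on an expectation has to be transferred between models with error $o(r_n)$, so a constant bound on total variation is not enough. We match moments, as in [12].

Let $f_0=\pi+ag_0$. Below, $\pi,s,\Lambda,t_0,\lambda$ refer to this model. Take a cube of side $1-t_1$ in $\{x_1\ge t_1\}$, where $f_0=\pi$. Divide it into $M$ cells of side $h\sim(c_1\log n/n)^{1/(2\beta+K)}$, where $c_1>0$ will be small. Put $\delta=h^\beta\asymp r_n$.

Let $\psi$ be smooth and supported in the open unit cube, with $\int\psi=0$, $|\psi|\le1$ and $\min\psi=-1$. Let $\psi_j$ be its copy on cell $j$, and define

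$$f_z=f_0+\delta\sum_{j=1}^Mz_j\psi_j,\qquad z\in[0,1]^M .$$

For large $L$ and $n$, $f_z$ comes from a model in $\mathcal F$ with null proportion $\pi-\delta\max_jz_j$. Also $f_z\le\varphi:=f_0\vee(\pi+\delta)$. Put $X=X_\varphi\in[0,1/\pi]$.

*Two priors.* Let $D=\lfloor\log M/(2\log4e)\rfloor$. By Lagrange interpolation, every polynomial $P$ of degree at most $D$ satisfies $P(1)=\sum_{l=0}^D\gamma_lP(l/2D)$, where

$$\sum_l\gamma_l=1,\qquad\sum_l|\gamma_l|\le\sum_l\frac{(2D)^D}{l!\,(D-l)!}\le(4e)^D\le\sqrt M .$$

Let $\nu_0$ put mass proportional to $\gamma_l^+$ at $l/2D$. Let $\nu_1$ put masses proportional to $\gamma_l^-$ at $l/2D$ and to $1$ at the point $1$. The two normalizing constants are equal, so $\nu_0$ and $\nu_1$ have the same moments up to order $D$. Moreover, $\nu_0([0,1/2])=1$ and $\nu_1(\{1\})\ge M^{-1/2}$. For $i=0,1$, let $\mathbb P_i$ be the law of the sample when the $z_j$ are i.i.d. from $\nu_i$.

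*Their distance.* The likelihood ratio of $\mathbb P_i$ to the law under $f_0$ is $\prod_jY_{ij}$, where

$$Y_{ij}=\int\prod_{l=1}^n\big(1+z\delta\psi_j(\xi_l)/\pi\big)\,\nu_i(dz).$$

Under $f_0$, given which points fall in which cells, the pairs $(Y_{0j},Y_{1j})$ are independent. Their components are nonnegative with mean $1$. Telescoping therefore bounds the total variation distance by $\sum_jE|Y_{0j}-Y_{1j}|$.

Under $f_0$, the variables $\psi_j(\xi_l)$, $l\le n$, are i.i.d. with mean $0$ and variance at most $1/M$. Expanding the product and using orthogonality,

$$E(Y_{0j}-Y_{1j})^2\le\sum_{l>D}\binom nl\Big(\frac{\delta^2}{\pi^2M}\Big)^l\le\sum_{l>D}\Big(\frac{en\delta^2}{\pi^2MD}\Big)^l .$$

For large $n$, $n\delta^2/M\le Cc_1\log n$ and $D\ge c\log n$, with $c,C$ free of $c_1$. For small $c_1$, the last sum is thus at most $n^{-4}$. Since $M\le n$, the distance between $\mathbb P_0$ and $\mathbb P_1$ is at most $1/n$.

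*The regret.* By Lemma 2.1, FDR control gives $E_zX\le\alpha/(\pi-\delta/2)$ whenever $\max_jz_j\le1/2$. Under the second prior, $\max_jz_j=1$ with probability at least $1-e^{-\sqrt M}$. Hence there is $z$ with $\max_jz_j=1$ and

$$E_zX\le\frac\alpha{\pi-\delta/2}+\frac Cn .$$

At this model the null proportion is $\pi-\delta$, which adds $\delta t$ to $u_\varphi(t)$. By (A.5),

$$u_\varphi(t)+\delta t-\lambda s_\varphi(t)\le\Lambda(t_0)+\delta t_0+C\delta^2 .$$

Lemma 2.1 then gives

$$T\le\Lambda(t_0)+\delta t_0+\frac{\lambda\alpha}{\pi-\delta/2}+C\delta^2+\frac C{\sqrt n}.$$

The oracle can use the region $\{x_1\le t'\}$, where $s(t')=\alpha/(\pi-\delta)$. Here $t'=t_0+O(\delta)<t_1$, so $f_z=f_0$ on this region. The oracle then has $\mathrm{FDR}\le\alpha$, and its value of $T$ is

$$\Lambda(t')+\delta t'+\frac{\lambda\alpha}{\pi-\delta}\ge\Lambda(t_0)+\delta t_0+\frac{\lambda\alpha}{\pi-\delta}-C\delta^2 .$$

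The difference is at least $c\delta$ for large $n$. By (2.1), the regret is at least $cr_n$. □

### A.4. Proof of Proposition 4.2

By Lemma A.2.1(a), (A.4) and the proof of Proposition 3.1, $\hat x\to\alpha/\bar\pi$ in probability. Also $\hat F(t)\ge F(t)-o_P(1)$ and $V(t)/n\le\pi t+o_P(1)$, uniformly in $t$.

(a) Since $F$ is concave and $s(t^*)>\alpha_*=s(0+)$, every $t\in(0,t^*)$ has $s(t)<\alpha/\bar\pi$. With probability tending to $1$, Rule 3 therefore rejects all nulls with $p_i\le t$. So $\liminf T\ge u(t)$, and we let $t\uparrow t^*$. By (3.2),

$$V/(R\vee1)\le(\pi\vee\alpha)\,\alpha/\bar\pi+o_P(1)\le\alpha+o_P(1).$$

(b) Let $\mu$ be finitely supported in $(0,1]$, with $\int s\,d\mu<x_0$. With probability tending to $1$, it satisfies (3.1) once its support points are lowered to observed thresholds. Thus $P(R>0)\to1$, and validity gives $\limsup\mathrm{pFDR}\le\alpha$.

Since $\hat\pi\to\pi$ in probability, we also get $\liminf T\ge\int u\,d\mu$. Finitely supported distributions suffice in the definition of $\Psi^\circ$, and $\Psi^\circ$ is concave, hence continuous at $x_0$. So $\liminf T\ge\Psi^\circ(x_0)$.

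Conversely, let $c_0+\lambda x$ be a supporting line of $\Psi^\circ$ at $x_0$. Then $\lambda\ge0$, $u\le c_0+\lambda s$ on $(0,1]$, and $c_0+\lambda\alpha_*\ge0$. Take any procedure and use the notation of (A.1) with $\varphi=f$. On $\{R>0\}$,

$$r-\pi\zeta\le c_0+\lambda X_f+(1+\lambda)\sqrt\Delta .$$

If $r\le\sqrt\Delta$, this holds because $X_f\ge\alpha_*$. Otherwise it follows from (A.1), which gives $s(t)\le X_f+\sqrt\Delta$. Taking expectations,

$$T\le P(R>0)\,(c_0+\lambda\,\mathrm{pFDR}/\pi)+o(1).$$

If $\limsup\mathrm{pFDR}\le\alpha$, this yields $\limsup T\le c_0+\lambda x_0=\Psi^\circ(x_0)$. □
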